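\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\e{\varepsilon}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Fu{Fu\v{c}\'{\i}k}

\begin{document}

\title{Curves of the \Fu\ spectrum that come neither from the eigenvalues nor from the first curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} -
In dimension $N\ge2$, Molle and Passaseo constructed infinitely many curves of the \Fu\ spectrum, asymptotic to the trivial lines, whose eigenfunctions have bumps at the maximum points of the first eigenfunction. They conjectured that these curves emanate from eigenvalues of the Laplacian or bifurcate from the first nontrivial curve. We disprove this conjecture, understood as a statement about branches of eigenfunctions. In every dimension $N\ge2$ we construct a smooth domain in which it fails for all these curves at once. We then show that branches with no such origin are typical: a generic smooth planar domain has infinitely many of them, with the same asymptotic behaviour as the curves of Molle and Passaseo. Each comes in from infinity, turns, and goes back to infinity.}

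\section{Introduction}

Let $\Omega$ be a smooth bounded connected domain of $\R^N$. Its \Fu\ spectrum $\Sigma$, which goes back to \cite{F,D77}, consists of the pairs $(\alpha,\beta)$ for which the problem
\begin{equation}\label{F}
\Delta u-\alpha u^-+\beta u^+=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
has a solution $u\not\equiv0$, where $u^\pm=\max\{\pm u,0\}$. It is the resonance set for equations $\Delta u+g(x,u)=0$ in which $g$ has slope $\alpha$ at $-\infty$ and slope $\beta$ at $+\infty$.

Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$, and let $e_1>0$ be the first eigenfunction, normalized in $L^2$. The trivial lines $\{\lambda_1\}\times\R$ and $\R\times\{\lambda_1\}$ are isolated in $\Sigma$ \cite{D77}. At all other points of $\Sigma$ we have $\alpha,\beta>\lambda_1$, and the eigenfunctions change sign. If $N=1$, every eigenfunction lies on a branch issuing from a pair $(\lambda_j,\lambda_j)$. If $N\ge2$, curves still issue from these pairs (see \cite{Sc}), but their global behaviour is poorly understood.

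The exception is the first nontrivial curve, which passes through $(\lambda_2,\lambda_2)$. It was constructed by de Figueiredo and Gossez \cite{dFG}, who also proved that its eigenfunctions have exactly two nodal domains. Molle and Passaseo \cite[Theorem 2.1]{MP} showed that it is the set of pairs $(\alpha_\beta,\beta)$, $\beta>\lambda_1$, where
\begin{equation}\label{first}
\alpha_\beta=\min\Big\{\int_\Omega|\nabla u^-|^2:\ u\in H^1_0(\Omega),\ \|u^\pm\|_2=1,\ \int_\Omega|\nabla u^+|^2=\beta\Big\}.
\end{equation}

In \cite{MPc,MPim} the same authors found infinitely many further curves when $N\ge2$ (see also \cite[Theorem 3.1 and Proposition 3.2]{MP}). For each $k\ge1$ and all large $\beta$, they obtained a sign changing solution $u_{k,\beta}$ of \eqref{F}, with $\alpha=\alpha_{k,\beta}\to\lambda_1$ as $\beta\to+\infty$, such that
\begin{equation}\label{bumps}
\{u_{k,\beta}>0\}\subset\bigcup_{j=1}^kB\big(x_{j,\beta},r/\sqrt\beta\big),\qquad e_1(x_{j,\beta})\to\max_\Omega e_1,
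\end{equation}
for a fixed $r>0$. For $N=2$ the pairs $(\alpha,\beta)=(\alpha_{k,\beta},\beta)$ satisfy
\begin{equation}\label{rate}
(\alpha-\lambda_1)\log\beta\to4\pi k\,(\max_\Omega e_1)^2 .
\end{equation}
In \cite{MP} they asked where these curves come from. They conjectured that the curves arise from pairs $(\lambda_j,\lambda_j)$ or by bifurcation from the first curve. The bifurcations found by Massa and Ruf \cite{MR} on a torus support this picture. On the other hand, Dancer \cite{D02} showed that even generic \Fu\ spectra are more complicated than had been expected, and Hor\'ak and Reichel \cite{HR} gave numerical evidence of a continuum containing no pair of eigenvalues.

Curves of $\Sigma$ may cross without any bifurcation taking place, so the question is one about the set
\[
\E=\{(\alpha,\beta,u)\in\R^2\times H^1_0(\Omega):\ u\text{ solves \eqref{F} and changes sign},\ \|u\|_2=1\}.
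\]
By elliptic regularity, its topology is also that of $\R^2\times C^1(\overline\Omega)$. We call a connected component of $\E$ \emph{detached} if it contains no point with $\alpha=\beta$ and no point with $\alpha=\alpha_\beta$. From such a component no continuation, through any number of turning points and secondary bifurcations, reaches an eigenvalue or the first curve.

We prove two results.
\begin{itemize}
\item For every $N\ge2$ there is a smooth domain, diffeomorphic to a ball, in which $u_{k,\beta}$ lies in a detached component for every $k$ and all large $\beta$ (Theorem \ref{TA}).
\item A generic smooth planar domain has infinitely many unbounded detached components. They consist of eigenfunctions with bumps at the maximum point of $e_1$, and they satisfy \eqref{rate} (Theorem \ref{TB}). This includes convex domains arbitrarily close to a disc.
\end{itemize}

Section 2 contains the first construction. The domain is a long tube of slowly varying radius, with two cross sections at which the positive set of an eigenfunction cannot end when $\beta$ is large. This traps the branches, whatever the number and shape of their bumps. The tools are the effective potential of waveguide theory (see \cite{DE}), Carleman's differential inequality for cross-sectional norms, and moving planes in the form of \cite{BN}.

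Section 3 contains the second result. The positions of the bumps are governed by equilibria of logarithmic charges in a quadratic potential, whose anisotropy $p\in(0,1)$ is given by the Hessian of $e_1$. The main step is to show that these equilibria have folds for a dense set of $p$. The reason is that a cluster placed beside a long row of charges feels the anisotropy $p^2$ in place of $p$. Section 4 discusses the scope of the results.

\section{A domain in which all the multibump curves are detached}

\begin{teo}\label{TA}
For every $N\ge2$ there exist a smooth bounded domain $\Omega\subset\R^N$ diffeomorphic to a ball, a neighbourhood $\mathcal U$ of the set of maximum points of $e_1$, and $\beta_0>0$ with the following property. Every $(\alpha,\beta,u)\in\E$ with $\beta\ge\beta_0$ and $\{u>0\}\subset\mathcal U$ belongs to a detached component of $\E$.

In particular, for every $k\ge1$ and all large $\beta$, the normalized eigenfunction $u_{k,\beta}$ belongs to a detached component.
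\end{teo}

The construction depends on parameters $L,\ell,\eta,K,\e$, chosen in this order. The large number $L$ depends only on $N$.

Choose $a>6L$, $b>a+8L$, $S>b+2L+1$ and $F\in C^\infty([0,\infty))$ such that:
\begin{itemize}
\item $F(s)=s$ near $0$, $F>0$ on $(0,\infty)$, and $F=1$ on $[S-1,\infty)$;
\item $F$ is a multiple of $e^s$ on each of the intervals $[a-6L,a+2L]$ and $[b-6L,b+2L]$, which we call the \emph{gates};
\item $F\le1$ outside $(a,b)$, and $\max F\ge L$.
\end{itemize}
Then $V_0=F''/F$ belongs to $C_c^\infty(0,S)$ and equals $1$ on the gates.

Let $\mu_\ell$ be the first Dirichlet eigenvalue of $-d^2/ds^2+V_0$ on $(0,\ell)$, and let $f_\ell$ be the eigenfunction with $f_\ell'(0)=1$. Since $F>0$ on $(0,\ell]$, we have $\mu_\ell>0$. Since $(F^2(f_\ell/F)')'=-\mu_\ell Ff_\ell$, we have $f_\ell\le F$. For $\ell>S$ put $m=\pi^2/(\ell-S)^2$, so that $\mu_\ell<m$, and define $h$ by
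\[
h''=(V_0-m)h,\qquad h(0)=m,\quad h'(0)=1 .
\]
As $\ell\to\infty$, both $f_\ell$ and $h$ tend to $F$ in $C^1([0,S])$. Fix $\ell$ so large that
\begin{equation}\label{ell}
m<\min\{1,\mu_S\},\quad \max f_\ell\ge \frac L2,\quad h>0\text{ on }[0,S],\quad h'\ge \frac h2\text{ on the gates}.
\end{equation}
Let $f_0=f_\ell/\|f_\ell\|_2$, extended by zero. Take a smooth $\chi\ge0$ which is positive exactly on $(\ell,\ell+1)$, and set
\[
\ell'=\ell+1+S,\qquad V(s)=V_0(s)+K\chi(s)+V_0(\ell'-s).
\]

Write $x=(t,y)\in\R\times\R^{N-1}$. Let $\nu$ be the first eigenvalue of the unit ball $B'$ of $\R^{N-1}$, with normalized eigenfunction $\varphi>0$. Define $\rho(t)>0$ by
\[
\nu\rho(t)^{-2}=\nu+\e^2V(\e t).
\]
The domain $\Omega$ is the tube $\{0<t<\ell'/\e,\ |y|<\rho(t)\}$ with its two ends rounded off from inside. The rounding is the same at both ends, is independent of the parameters, and takes place within distance $1$ of the ends.

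For small $\e$, the local geometry of $\partial\Omega$ is bounded in terms of $N$ alone. In this section $c,C$ denote positive constants depending only on $N$. Let $d_\Omega$ be the distance from $\partial\Omega$, and put
\[
g_v(t)=\|v(t,\cdot)\|_{L^2},\qquad I_v(t_0)=\int_{\Omega\cap\{|t-t_0|<1\}}v\,d_\Omega\,dx .
\]
We use the following standard estimates, for functions $v\ge0$ in $\Omega\cap\{|t-t_0|<2\}$ that vanish on $\partial\Omega$:
\begin{align}
-\Delta v\le(\nu+1)v\quad&\Longrightarrow\quad v\le C\,I_v(t_0)\,d_\Omega\ \text{ on }\{t=t_0\},\label{sub}\\
-\Delta v\ge0\quad&\Longrightarrow\quad v\ge c\,I_v(t_0)\,d_\Omega\ \text{ on }\{t=t_0\}.\label{super}
\end{align}
The first is the local maximum principle with an exponent smaller than $1/2$, followed by H\"older's inequality and a boundary barrier. The second is the uniform Hopf lemma (see \cite{BC}). We also use Harnack's inequality up to the boundary: if $v>0$ vanishes on $\partial\Omega$ and $|\Delta v|\le Cv$, then the values of $v/d_\Omega$ are locally comparable.

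Let $\lambda^*$ be the first eigenvalue of $\Omega\cap\{\e t<\ell\}$.

\begin{prop}\label{P1}
Given $\eta>0$, let $K$ be large and then $\e$ small. If $v\in H^1_0(\Omega)$, $\int v^2=1/\e$ and $\int|\nabla v|^2\le\lambda^*/\e$, then
\begin{equation}\label{close}
|g_v(t)-f_0(\e t)|<\eta\qquad\text{for all }t.
\end{equation}
If $L$ is large and $\eta$ is small, all maximum points of $e_1$ lie in $\{a<\e t<b\}$.
\end{prop}

\begin{proof}
The test functions $f(\e t)\rho^{-(N-1)/2}\varphi(y/\rho)$, with $f\in C_c^\infty(0,\ell)$, give $\lambda^*\le\nu+\e^2(\mu_\ell+1/K)$ for small $\e$. On the other hand,
\begin{equation}\label{slice}
\int|\nabla v(t,y)|^2dy\ge g_v'(t)^2+(\nu+\e^2V(\e t))g_v(t)^2 .
\end{equation}
Hence $f(s)=g_v(s/\e)$ is a nonnegative function in $H^1_0(0,\ell')$ with $\|f\|_2=1$ and $\int(f'^2+Vf^2)\le\mu_\ell+1/K$. As $K\to\infty$, such functions stay bounded in $H^1$, and every uniform limit vanishes on $[\ell,\ell+1]$. Since $\mu_S>\mu_\ell$, the only possible limit is $f_0$. This proves \eqref{close}.

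Apply it to $v=\e^{-1/2}e_1$. Where $\e t\notin(a,b)$, \eqref{sub} gives $v\le C(\|f_\ell\|_2^{-1}+\eta)$. Moreover $\max v\ge c\max g_v\ge c(\frac L2\|f_\ell\|_2^{-1}-\eta)$. The last assertion follows.
\end{proof}

For $(\alpha,\beta,u)\in\E$ define
\[
\tau(u)=\sup\{t:\ u(t,y)>0\text{ for some }y\}.
\]
By unique continuation, the strong maximum principle and Hopf's lemma, $u$ is negative in $\Omega\cap\{t>\tau(u)\}$ and has nonzero normal derivative on $\partial\Omega\cap\{t>\tau(u)\}$. So $\tau$ is upper semicontinuous on $\E$. It is clearly lower semicontinuous, hence continuous.

\begin{prop}\label{P2}
If $(\alpha,\beta,u)\in\E$ and $\e\tau(u)\le b$, then $\alpha\le\nu+\e^2m$, and $g_{u^-}(t)/h(\e t)$ is nondecreasing on $[0,S/\e]$.
\end{prop}

\begin{proof}
The function $v=u^-$ is a positive solution of $-\Delta v=\alpha v$ in the cylinder $(S/\e,\ell/\e)\times B'$, whose first eigenvalue is $\nu+\e^2m$. This bounds $\alpha$.

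Let $g=g_v$. Testing \eqref{F} with $v$ times a function of $t$ gives
\[
\tfrac12(g^2)''=\int(|\nabla v|^2-\alpha v^2)\,dy .
\]
By \eqref{slice}, we get $g''\ge\e^2(V_0(\e t)-m)g$ at the points of $(0,S/\e)$ where $g>0$. Thus $r=g/h(\e t)$ satisfies $(h(\e t)^2r')'\ge0$ where it is positive. Since $r(0)=0$, the maximum principle shows that $r$ is nondecreasing.
\end{proof}

Next we bound the positive part by the negative part, uniformly in $\beta$.

\begin{prop}\label{P3}
There is $\beta_0>\nu+1$, depending only on $N$, with the following property. Let $(\alpha,\beta,u)\in\E$ with $\beta\ge\max\{\alpha,\beta_0\}$, and let $x_0\in\Omega$ and $M\ge0$. If $u\ge-Md_\Omega$ in $\Omega\cap B(x_0,1)$, then $u(x_0)\le CMd_\Omega(x_0)$.
\end{prop}

\begin{proof}
We may assume $M>0$. By Harnack's inequality, some multiple $\psi$ of $e_1$ satisfies $2Md_\Omega\le\psi\le CMd_\Omega$ in $\Omega\cap B(x_0,1)$. There $w=u+\psi$ satisfies $w\ge\psi/2$ and $w\ge|u|$. Hence $|\Delta w|\le3\beta w$.

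Fix $R$ such that a ball of radius $R/2$ has first eigenvalue less than $1$. If $\beta_0$ is large, the set $D=\Omega\cap B(x_0,R/\sqrt\beta)$ contains a ball of radius $R/(2\sqrt\beta)$. So $u$ cannot be positive throughout $D$, and $w\le\psi$ at some point of $D$. Harnack's inequality, after dilation by $\sqrt\beta$, gives $\sup_Dw/d_\Omega\le C\inf_Dw/d_\Omega\le CM$.
\end{proof}

\begin{prop}\label{P4}
If $L$ is large, there is no $(\alpha,\beta,u)\in\E$ with $\beta\ge\beta_0$ and $\e\tau(u)\in\{a,b\}$.
\end{prop}

\begin{proof}
Suppose there is one. Translate $t$ so that $\tau(u)=0$, and put $\Lambda=L/\e$ and $g=g_{u^-}$. For $-6\Lambda\le t\le2\Lambda$ the domain is a straight cylinder. Its cross section $\omega$ has first eigenvalue $\nu+\e^2>\alpha$. By Proposition \ref{P2} and \eqref{ell},
\begin{equation}\label{growth}
g(t)\le e^{-\e(t'-t)/2}g(t')\qquad\text{for }-6\Lambda\le t\le t'\le2\Lambda .
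\end{equation}

We first show that $u_t\le0$ in $[-2\Lambda,0]\times\omega$. Harnack's inequality gives $u^-\ge c\,g(\Lambda)d_\Omega$ on $\{t=\Lambda\}$. For $-5\Lambda\le t\le-\Lambda$, \eqref{sub} and \eqref{growth} give $u^-\le Ce^{-L/2}g(\Lambda)d_\Omega$. So, for large $L$ and $\mu\in[-2\Lambda,0]$, the function
\[
w_\mu(t,y)=u(2\mu-t,y)-u(t,y)
\]
is nonnegative on the boundary of $D_\mu=(\mu,\Lambda)\times\omega$ and positive on $\{\Lambda\}\times\omega$. It solves $-\Delta w_\mu=q_\mu w_\mu$ with $\alpha\le q_\mu\le\beta$.

Where $w_0<0$, both values of $u$ are negative, so $q_0=\alpha$. Testing with $w_0^-$ gives $w_0\ge0$. If $w_\mu\ge0$, then $w_\mu>0$ in $D_\mu$. For $\mu'$ near $\mu$ the set $\{w_{\mu'}<0\}$ then has small measure, and it is empty by the Faber--Krahn inequality. Thus $w_\mu\ge0$ for all $\mu\in[-2\Lambda,0]$, which gives $u_t\le0$.

The function $\psi=-u_t\ge0$ satisfies $-\Delta\psi=(\beta1_{\{u>0\}}+\alpha1_{\{u<0\}})\psi\ge0$. Apply \eqref{super} to $\psi$ and integrate over $-\Lambda\le t_0\le-2$. Since $u^+$ is nonincreasing in $t$, we obtain
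\[
\frac{u(-\Lambda,y)-u(-2,y)}{d_\Omega}\ge c\big(I_u(-\Lambda)-I_u(-2)\big)\ge c\big(I_{u^-}(-2)-I_{u^-}(-\Lambda)\big).
\]
Here $I_{u^-}(-2)\ge c\,g(-2)$ by \eqref{sub}, and $I_{u^-}(-\Lambda)\le Cg(2-\Lambda)$. By \eqref{sub} and Proposition \ref{P3}, we also have $u(-\Lambda,y)\le Cg(2-\Lambda)d_\Omega$. Finally, since $\tau(u)=0$ and $u_t\le0$, we can choose $y$ with $u(-2,y)>0$. Altogether
\[
g(-2)<Cg(2-\Lambda)\le Ce^{-L/4}g(-2),
\]
which is impossible for large $L$.
\end{proof}

\begin{prop}\label{P5}
If $\e$ is small, there is no $(\alpha,\beta_0,u)\in\E$ with $a\le\e\tau(u)\le b$.
\end{prop}

\begin{proof}
Suppose that such solutions exist along a sequence $\e\to0$. By \eqref{slice} and Proposition \ref{P2}, $\alpha\to\nu$. Translate so that $\tau(u)=0$, and normalize by $g_{u^-}(3)=1$. Propositions \ref{P2} and \ref{P3}, estimate \eqref{sub} and Harnack's inequality bound $u$ on each set $\{t\le t_0\}$, uniformly in $\e$.

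A subsequence therefore converges, locally in $C^1$ up to the boundary, to a nonzero solution of
\[
\Delta u+\nu u+(\beta_0-\nu)u^+=0\ \text{ in }\R\times B',\qquad u=0\ \text{ on }\R\times\partial B'.
\]
This solution is bounded for $t\le0$ and negative for $t>0$. Moreover $u^+\not\equiv0$. Otherwise, by Hopf's lemma, the approximating solutions would be negative for $|t|\le1$, contrary to $\tau=0$.

The function $\bar u(t)=\int u\varphi\,dy$ satisfies $\bar u''=-(\beta_0-\nu)\int u^+\varphi\,dy$. It is concave, and bounded for $t\le0$, so $\bar u'(-\infty)=0$. Hence $\bar u'=-B$ for $t>0$, where
\[
B=(\beta_0-\nu)\int_{\R\times B'}u^+\varphi\in(0,\infty).
\]
The quantity
\[
H=\int_{B'}\big(u_t^2-|\nabla_yu|^2+\nu u^2+(\beta_0-\nu)(u^+)^2\big)dy
\]
does not depend on $t$. As $t\to+\infty$, $u$ grows at most linearly, by Harnack's inequality. Its components orthogonal to $\varphi$ therefore decay exponentially, and $H=B^2$. As $t\to-\infty$, translates of $u$ subconverge to a bounded solution, whose positive part vanishes because $B<\infty$. Such a solution is a multiple of $\varphi$. Hence $H=0$, a contradiction.
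\end{proof}

It remains to exclude the first curve. This is the purpose of the mirror copy of $V_0$ at the right end of the tube.

\begin{prop}\label{P6}
If $\eta$ is small, there is no $(\alpha,\beta,u)\in\E$ with $\e\tau(u)\le b$ and $\alpha=\alpha_\beta$.
\end{prop}

\begin{proof}
Suppose there is one. Put $x^*=(\ell'/\e-t,y)$, $t_1=(b+L)/\e$ and $\Omega_1=\Omega\cap\{t<t_1\}$. The reflection $x\mapsto x^*$ maps $\Omega_1$ onto the corresponding piece $\Omega_1^*$ at the right end of $\Omega$. Since $\int|\nabla u^+|^2=\beta\int(u^+)^2$, a multiple of $u^+(x^*)$ is admissible as the positive part in \eqref{first}. Therefore
\begin{equation}\label{test}
\alpha\int v^2\le\int|\nabla v|^2\quad\text{for all }v\in H^1_0(\Omega)\text{ vanishing on }\{u>0\}^* .
\end{equation}
In particular $\alpha\le\lambda^*$. Rescale $u$ so that $\int(u^-)^2=1/\e$, and put $\psi=\e^{-1/2}e_1$. Then \eqref{close} holds for both $u^-$ and $\psi$.

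Let $\eta<f_0(b+L)/2$. By Harnack's inequality and \eqref{sub}, on $\{t=t_1\}$ we have
\[
w:=u^-/\psi\ge c_0,\qquad \psi(x^*)\le\theta\,\psi(x),
\]
where $c_0>0$ depends only on $N$ and $\theta=C\eta/f_0(b+L)$. The second inequality extends to $\Omega_1$ by the maximum principle, since the first eigenvalue of $\Omega_1$ exceeds $\lambda_1$.

Define $\tilde w(x)=\min\{w(x^*),c_0\}$ in $\Omega_1^*$ and $\tilde w=c_0$ elsewhere. Then $v=\psi\tilde w$ is admissible in \eqref{test}, and $\int v^2\ge c_0^2(1-\theta^2)/\e$. In $\{w>0\}$ we have $-\operatorname{div}(\psi^2\nabla w)=(\alpha-\lambda_1)\psi^2w$. Testing this equation with $\min\{w,c_0\}$, we obtain
\begin{align*}
\int(|\nabla v|^2-\lambda_1v^2)&=\int\psi^2|\nabla\tilde w|^2\le\theta^2\int_{\{w<c_0\}}\psi^2|\nabla w|^2\\
&\le\theta^2c_0(\alpha-\lambda_1)\int\psi u^-\le\theta^2c_0(\alpha-\lambda_1)/\e .
\end{align*}
Now \eqref{test} gives $c_0(1-\theta^2)\le\theta^2$, which is false for small $\eta$.
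\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
The set
\[
\M=\{(\alpha,\beta,u)\in\E:\ \beta\ge\beta_0,\ a\le\e\tau(u)\le b\}
\]
is closed in $\E$. By Propositions \ref{P4} and \ref{P5}, all three inequalities are strict on $\M$, so $\M$ is also open. It is therefore a union of components. On $\M$ we have $\alpha\le\nu+1<\beta$ by Proposition \ref{P2}, and $\alpha\ne\alpha_\beta$ by Proposition \ref{P6}. So these components are detached. By Proposition \ref{P1} we may take $\mathcal U=\Omega\cap\{a<\e t<b\}$. The assertion on $u_{k,\beta}$ follows from \eqref{bumps}.
\end{proof}

\section{Detached curves in generic planar domains}

Let $\mathcal D$ be the set of smooth bounded connected domains of $\R^2=\C$. We give it the $C^\infty$ topology, in which nearby boundaries are normal graphs over one another. It is a Baire space. The notation of this section is independent of that of Section 2.

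\begin{teo}\label{TB}
For every $\Omega$ in a residual subset of $\mathcal D$, the function $e_1$ has a unique maximum point $x_0$, and for infinitely many $k$ the set $\E$ has a component $\mathcal C_k$ with the following properties.
\begin{itemize}
\item[(a)] $\mathcal C_k$ is detached, and each of its eigenfunctions has exactly $k$ positive nodal domains.
\item[(b)] On $\mathcal C_k$, the parameter $\beta$ attains a minimum and is unbounded above.
\item[(c)] As $\beta\to+\infty$ in $\mathcal C_k$, the set $\{u>0\}$ shrinks to $x_0$ and \eqref{rate} holds.
\item[(d)] $\mathcal C_k$ reaches infinity in two ways: after dilation about $x_0$ by the factor $\sqrt{\log\beta}$, the sets $\{u>0\}$ have exactly two limit configurations of $k$ points.
\end{itemize}
\end{teo}

We begin with the finite dimensional problem. For $p\in(0,1)$, $c\in\C$ and a configuration $z\in\C^k$ of distinct points, put
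\begin{gather*}
W_p(z)=\frac12\sum_j\big(p(\re z_j)^2+(1-p)(\im z_j)^2\big)-\sum_{j<l}\log|z_j-z_l|,\\
R_{p,c}(z)_j=\Phi_p(z_j)+cz_j^2-\sum_{l\ne j}\frac1{z_j-z_l},\qquad\Phi_p(Z)=p\re Z-i(1-p)\im Z .
\end{gather*}
Thus $R_{p,c}$ is the complex conjugate of the gradient of $W_p+\frac13\re(c\sum z_j^3)$.

Consider a smooth family $R(\cdot,p)$ of maps between real spaces of equal finite dimension. A zero $(z^*,p^*)$ is a \emph{fold} if $D_zR$ has a one dimensional kernel $\R\zeta$, and neither $D_z^2R[\zeta,\zeta]$ nor $\partial_pR$ lies in its range. There are then two zeros near $z^*$ for $p$ on one side of $p^*$, and none for $p$ on the other side. Folds persist under perturbations that are small with all derivatives. They are unaffected by the elimination of variables through the implicit function theorem.

We call a fold of $R_{p,0}$ \emph{mobile} if $\sum_j\zeta_j(z_j^*)^2\neq0$. Equivalently, some derivative of $R_{p,c}$ with respect to $c$ lies outside the range of $D_zR_{p,0}$.

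\begin{prop}\label{Q1}
Let $p_0\in(0,1)$ with $1/p_0\notin\N$, and let $\mathcal K$ be a closed ball of configurations of $k$ distinct points. Let $n$ be large, $p$ in a fixed small neighbourhood of $p_0$, and $\gamma$ real with $|\gamma|<1/n$. In the system $R_{p,i\gamma/\sqrt n}=0$ for $n+k$ points, the first $n$ points can be eliminated locally by the implicit function theorem. After a translation of the other points, what remains is a system $R^n(w,p,\gamma)=0$, $w\in\mathcal K$, such that at $\gamma=0$
\[
R^n=R_{p_n,c_n}(w)+O(1/n),\qquad \partial_\gamma R^n\to b_1(p)\,w .
\]
Here $p_n=p_n(p)\to p^2$ and $\sqrt n\,c_n(p)\to i\,b_2(p)$, and $b_1,b_2$ are real and nonzero. All these relations hold with any fixed number of derivatives in $(w,p)$.
\end{prop}

\begin{proof}
Write the points as $\sqrt n\,(X_1,\dots,X_n,Y_1,\dots,Y_k)$. The first $n$ equations are
\begin{equation}\label{row}
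\Phi_p(X_j)-\frac1n\sum_{l\ne j}\frac1{X_j-X_l}=\frac1nf(X_j),\qquad f(Z)=\sum_{l=1}^k\frac1{Z-Y_l}-in\gamma Z^2 .
\end{equation}
We keep all the $Y_l$ in a small fixed neighbourhood of $iy_0$, where $y_0>0$ is the zero of
\[
\psi_0(y)=y-p\sqrt{y^2+2/p}.
\]
In \eqref{row} the points $Y_l$ are allowed to coincide.

\emph{Step 1: the unperturbed row.} By a classical observation of Stieltjes (see \cite{Sz}), for $f=0$ the system \eqref{row} is solved by the zeros of the Hermite polynomial $H_n$ divided by $\sqrt{np}$. Call these numbers $x_j$. They are uniformly bounded, and the semicircle law gives
\[
\frac1n\sum_j\frac1{Z-x_j}\to \mathcal S(Z)=p\big(Z-\sqrt{Z^2-2/p}\big)\qquad(\im Z>0),
\]
where the square root is asymptotic to $Z$ at infinity. Consider the symmetric matrix
\[
(M\omega)_j=\frac1n\sum_{l\ne j}\frac{\omega_j-\omega_l}{(x_j-x_l)^2}.
\]
Identify a polynomial with its values at the $x_j$. Expanding $x_l^m$ around $x_j$ shows that $Mx^m$ equals $mp\,x^m$ plus a polynomial of lower degree. For example, $Mx^2=2px^2-1+1/n$. So $M$ has the eigenvalues $0,p,\dots,(n-1)p$, a fact due to Calogero (see \cite{A}). Its first $m+1$ eigenvectors span the polynomials of degree at most $m$.

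\emph{Step 2: solution of \eqref{row}.} Put $X=x+\omega$ and $\theta_{jl}=(\omega_j-\omega_l)/(x_j-x_l)$. Then \eqref{row} reads
\begin{equation}\label{fix}
\mathcal L\omega=\mathcal Q(\omega)+\tfrac1nf(x+\omega),
\end{equation}
where
\[
\mathcal L\omega=(M+p)\re\omega+i(M+p-1)\im\omega,\qquad
\mathcal Q(\omega)_j=\frac1n\sum_{l\ne j}\frac1{x_j-x_l}\,\frac{\theta_{jl}^2}{1+\theta_{jl}} .
\]
We use the following norms, computed at $p=p_0$:
\[
|\omega|_0^2=\frac1n\sum|\omega_j|^2,\qquad|\omega|_{\pm1}=|(1+M)^{\pm1/2}\omega|_0,\qquad[\omega]=\max|\omega_j|+\max|\theta_{jl}| .
\]
Since $|\omega|_1^2=|\omega|_0^2+n^{-2}\sum_{j<l}|\theta_{jl}|^2$, we have $[\omega]\le2n|\omega|_1$. Since $1/p_0\notin\N$, we have $|\mathcal L^{-1}\omega|_1\le C|\omega|_{-1}$, with $C$ independent of $n$. Pairing $\mathcal Q$ with a vector and symmetrizing in $j,l$, we find
\begin{equation}\label{DQ}
|D\mathcal Q(\omega)\omega'|_{-1}\le C[\omega]\,|\omega'|_1\qquad\text{if }[\omega]\le1/2 .
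\end{equation}

Let $\omega^0=\frac1n\mathcal L^{-1}f(x)$, so that $|\omega^0|_1\le C/n$. We claim that $[\omega^0]\to0$. Fix $m$. The projection of $\omega^0$ on the first $m+1$ eigenvectors is a polynomial of degree at most $m$. By the semicircle law its coefficients are at most $C_m/n$. Since $|f(x)|_0\le C$, the rest of $\omega^0$ has norm $|\cdot|_1$ at most $C/(n\sqrt m)$. Hence $[\omega^0]\le C_m/n+C/\sqrt m$, and the claim follows.

Fix a small $\eta>0$. For large $n$, on the ball $|\omega-\omega^0|_1\le\eta/n$ we have $[\omega]\le3\eta$ and
\[
|\mathcal Q(\omega)|_{-1}\le\frac{o(1)+C\eta^2}{n},\qquad \tfrac1n|f(x+\omega)-f(x)|_0\le \frac C{n^2}.
\]
Together with \eqref{DQ}, this shows that \eqref{fix} defines a contraction of this ball. We get a unique solution there, with invertible linearization. Since $\eta$ is arbitrary, $|\omega-\omega^0|_1=o(1/n)$.

These estimates remain valid when $p$, $n\gamma$ and the real and imaginary parts of $Y$ vary in fixed complex neighbourhoods, with $\re\omega$ and $\im\omega$ as complex unknowns. By Cauchy's inequalities they also hold for the derivatives in $(p,n\gamma,Y)$.

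\emph{Step 3: the field of the row.} For $Z$ near $iy_0$ define
\[
\Psi_n(Z;Y)=\Phi_p(Z)+i\gamma Z^2-\frac1n\sum_j\frac1{Z-X_j}.
\]
By Step 2,
\[
\Psi_n=\Phi_p(Z)+i\gamma Z^2-\frac1n\sum_j\frac1{Z-x_j}-\frac1n\sum_j\frac{\omega^0_j}{(Z-x_j)^2}+o(1/n),
\]
with derivatives in $(Z,Y,p,n\gamma)$. In particular $D_Y\Psi_n=O(1/n)$. Put $q=1-p$ and $A=1/(1-3p)$. The formula for $Mx^2$ gives $\partial_\gamma\omega^0=iA(x^2-1/q)+O(1/n)$. Hence at $\gamma=0$, with derivatives in $(Z,Y,p)$,
\[
\Psi_n\to\Phi_p-\mathcal S,\qquad
\partial_\gamma\Psi_n\to iZ^2+iA\frac d{dZ}\big[(Z^2-1/q)\mathcal S(Z)-Z\big].
\]
At $Z=iy$ these two limits equal $-i\psi_0(y)$ and $-i\psi_1(y)$, where
\[
\psi_1=A\big[\big((y^2+1/q)\psi_0\big)'-2y^2\big].
\]
At $y_0$ one computes
\begin{equation}\label{comp}
\psi_0'=1-p^2,\qquad\frac{\psi_0''}{\psi_0'}=-\frac{p^2}{y_0},\qquad
\psi_1'-\frac{\psi_0''}{\psi_0'}\,\psi_1=-6Ap^2y_0 .
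\end{equation}

\emph{Step 4: the reduced system.} The problem is invariant under $Z\mapsto-\bar Z$. So $\Psi_n$ is imaginary when $Z$ and all the $Y_l$ are imaginary. Let $y_n(p,\gamma)$ be the simple zero near $y_0$ of $y\mapsto\Psi_n(iy;iy,\dots,iy)$. Since $\Psi_n-\bar Z/2$ is holomorphic in $Z$, at this point we have $D_Z\Psi_n=\Phi_{p_n}$ for a real number $p_n(p,\gamma)$. At $\gamma=0$ we have $\partial_\gamma y_n\to-\psi_1(y_0)/\psi_0'(y_0)$, and \eqref{comp} gives
\[
p_n\to p^2,\qquad\partial_\gamma p_n\to b_1:=6Ap^2y_0\ne0 .
\]
Put $Y_l=iy_n+w_l/\sqrt n$. The last $k$ equations become
\[
R^n_l:=\sqrt n\,\Psi_n(Y_l;Y)-\sum_{j\ne l}\frac1{w_l-w_j}=0 .
\]
The first term vanishes at $w=0$ for every $\gamma$. Its Taylor expansion gives the assertions, with $c_n=\partial_Z^2\Psi_n/(2\sqrt n)$ and $b_2=\psi_0''(y_0)/2\ne0$.
\end{proof}

\begin{prop}\label{Q2}
For every $k_0$, the values of $p$ at which $R_{p,0}$ has a mobile fold with at least $k_0$ points are dense in $(0,1)$.
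\end{prop}

\begin{proof}
Let $\mathcal F$ be the set of $p$ at which there is a fold, with any number of points. Since $W_p(iz)=W_{1-p}(z)$, this set is invariant under $p\mapsto1-p$. We first note:
\begin{itemize}
\item[$(*)$] if $p_0^2\in\mathcal F$ and $1/p_0\notin\N$, then $p_0$ is a limit of values at which there are mobile folds, with a number of points tending to infinity.
\end{itemize}
Indeed, $R^n\to R_{p^2,0}$ by Proposition \ref{Q1}, so the fold persists. Moreover $\partial_pR^n\to2pw$ and $\partial_\gamma R^n\to b_1w$. So $\partial_\gamma R^n$, like $\partial_pR^n$, lies outside the range for large $n$.

Next we show that $1/\sqrt3\in\overline{\mathcal F}$. By Step 1 above, at the real equilibrium $(-r,0,r)$ of three points the Hessian of $W_p$ has the eigenvalues
\[
p,\quad2p,\quad3p,\quad1-p,\quad1-2p,\quad1-3p .
\]
At $p=1/3$ its kernel is spanned by $\zeta=i(1,-2,1)$. Let $\xi$ be the coordinate along $\zeta$. By the symmetry $z\mapsto\bar z$, the Lyapunov--Schmidt bifurcation function is odd in $\xi$. It has the form $a_1\xi^3+a_2(p-\frac13)\xi+\cdots$ with $a_2\ne0$. Direct substitution shows that the triangle $(-s+i\xi,-2i\xi,s+i\xi)$ is an equilibrium when
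\[
s^2=\frac3{2(4p-1)},\qquad\xi^2=\frac{3p-1}{2(1-p)(4p-1)} .
\]
Hence $a_1\ne0$.

Now apply Proposition \ref{Q1} with $k=3$, $p_0=1/\sqrt3$ and $\gamma=0$, using $p_n$ as parameter. Since $\re(i\sum\zeta_jz_j^2)=-2r^2\neq0$, the bifurcation function of $R^n$ has an additional term $n^{-1/2}G_n(\xi,p_n)$, where $G_n$ converges smoothly and $G_n(0,\frac13)\to a_3\ne0$. Put $\xi=n^{-1/6}\xi'$ and $p_n-\frac13=n^{-1/3}p'$, and multiply by $\sqrt n$. The bifurcation function then converges smoothly on bounded sets to $a_1\xi'^3+a_2p'\xi'+a_3$, which has a fold. Thus $1/\sqrt3\in\overline{\mathcal F}$.

Let $O$ be the smallest set that contains $1/\sqrt3$ and is invariant under $p\mapsto\sqrt p$ and $p\mapsto1-p$. Its elements are irrational, so $(*)$ and induction give $O\subset\overline{\mathcal F}$. We claim that $\overline O=[0,1]$. Clearly $0,1\in\overline O$. If the claim is false, let $(s,t)$ be a longest interval of $[0,1]\setminus\overline O$. The interval $(s^2,t^2)$ also misses $\overline O$, so $s+t\le1$. By symmetry, $s+t=1$. Then $(s^2,t^2)$ is again a longest interval, so $s^2+t^2=1$. This forces $(s,t)=(0,1)$, which is absurd.

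Hence $\mathcal F$ is dense, and $(*)$ completes the proof.
\end{proof}

We return to \eqref{F}. Suppose that $e_1$ has a unique maximum point, and that it is nondegenerate. Take it as the origin, with axes that diagonalize the Hessian. Since $\Delta\log e_1=-\lambda_1+O(|x|^2)$, there are $p\in(0,1)$ and $c\in\C$ such that, for $x=x_1+ix_2$,
\begin{equation}\label{jet}
\log\frac{e_1(x)}{e_1(0)}=-\lambda_1\Big(\frac{px_1^2+(1-p)x_2^2}2+\frac{\re(cx^3)}3\Big)+O(|x|^4).
\end{equation}
If $p\ne1/2$, the coordinates and the numbers $p,c$ can be chosen to vary continuously under small changes of the domain.

\begin{prop}\label{Q3}
Let $\Omega^*\in\mathcal D$ be such a domain, with coefficients $p^*\ne1/2$ and $c^*$. Assume that $(z^*,p^*)$ is a fold with $k\ge2$ points and that $\re(c^*\sum\zeta_j(z^*_j)^2)\ne0$. Let $\Omega$ be close enough to $\Omega^*$, with $p$ on the side of $p^*$ where the two equilibria exist. Then $\E$ has a component with the properties (a)--(d).
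\end{prop}

\begin{proof}
All estimates below are uniform for $\Omega$ near $\Omega^*$. The reduction in Steps 2 and 3 is a variant of the one used for the plasma problem in \cite{CPY}.

\emph{Step 1: the model curve.} Let $\Gamma(x)=-\frac1{2\pi}\log|x|$. For $\alpha>\lambda_1$ close to $\lambda_1$, the Green function of $-\Delta-\alpha$ is
\[
G_\alpha(x,x')=\Gamma(x-x')+H_\alpha(x,x')-\frac{e_1(x)e_1(x')}{\alpha-\lambda_1},
\]
where $H$ is bounded in $C^{1,1/2}$ as a function of $(\alpha,x,x')$ near $(\lambda_1,0,0)$. Define the vector field $P$ by
\[
P(z)_j=\overline{cz_j^2}+2\pi k\,\nabla_xH_{\lambda_1}(0,0).
\]
Summing the linearized equilibrium equations gives $\sum\zeta_j=0$. So for $\Omega^*$ we have $\langle P(z^*),\zeta\rangle=\re(c^*\sum\zeta_j(z_j^*)^2)$. Take $|\zeta|=1$, with the sign for which $D^3W_{p^*}(z^*)[\zeta,\zeta,\zeta]>0$. Since $W_p$ is even, we may replace $(z^*,\zeta)$ by $(-z^*,-\zeta)$, and so we may also assume $\langle P(z^*),\zeta\rangle>0$.

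Put $\xi=\langle z-z^*,\zeta\rangle$. The map
\[
\Theta(\delta,z)=\big(\nabla W_p(z)+\delta P(z),\ \xi\big)
\]
is a diffeomorphism on a fixed neighbourhood of $(0,z^*)$. Let $(\hat\delta(\xi),\hat z(\xi))=\Theta^{-1}(0,\xi)$. For $\Omega^*$, differentiating and pairing with $\zeta$ gives $\hat\delta(0)=\hat\delta'(0)=0$ and $\hat\delta''(0)<0$.

For $\Omega$ as in the statement, $\hat\delta$ is therefore strictly concave on a fixed neighbourhood of $0$. It vanishes at the coordinates $\xi^-<\xi^+$ of the two equilibria $z^\pm$, so it is positive exactly on $(\xi^-,\xi^+)$. As $\Omega\to\Omega^*$, the corresponding arc shrinks to $(0,z^*)$. Fix a small closed ball $\mathcal K$ centred at $z^*$.

\emph{Step 2: one bump.} Let $j_0<3$ be the first zero of the Bessel function $J_0$, and put $D=B(0,j_0)$ and $B=B(0,3)$. Let $U$ be the radial solution of $\Delta U+U^+=0$ in $\R^2$ with $\int U^+=1$. It is a positive multiple of $J_0(|y|)$ in $D$, it is negative outside $\overline D$, and $U=\Gamma*U^++\kappa_0$ for a constant $\kappa_0$. On $C(\overline B)\times\R\times\R^2$ consider
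\[
T(w,\kappa,\theta)=\Big(w-\Gamma*w^+-\kappa-\theta\cdot y,\ \int_Bw^+,\ \int_Byw^+\Big).
\]
Since $\{U=0\}$ has measure zero, $w\mapsto w^+$ is strictly differentiable at $U$ as a map into $L^2$. So $T$ is strictly differentiable at $(U,\kappa_0,0)$, and its derivative is a compact perturbation of the identity.

Let $(\phi,\kappa,\theta)$ be in the kernel of this derivative. In $D$, the $m$-th Fourier mode of $\phi$ is a multiple of $J_m(|y|)$. For $m=0,1$ it vanishes by the two integral conditions. For $m\ge2$ it must match a multiple of $|y|^{-m}$ to first order on $\partial D$. It then vanishes because $j_0J_m'(j_0)+mJ_m(j_0)=j_0J_{m-1}(j_0)\ne0$. So $\phi=0$ in $D$, and hence $(\phi,\kappa,\theta)=0$.

Thus $T$ is a bi-Lipschitz map between neighbourhoods of $(U,\kappa_0,0)$ and $(0,1,0)$. Fix a small $\eta>0$. We call $w$ a \emph{profile} if $\|w-U\|_\infty\le\eta$, $\int w^+=1$ and $\int yw^+=0$. Profiles are negative near $\partial B$.

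\emph{Step 3: the equations for $k$ bumps.} Link the small parameters $\e,\delta$ and $m_0$ by
\[
\delta^2=\frac1{\lambda_1|\log\e|},\qquad m_0=\frac{2\pi e_1(0)}{|\log\e|}.
\]
Given $z\in\mathcal K$, masses $m_j>0$ and profiles $w_j$, put $B_j=B(\delta z_j,3\e)$ and
\[
\sigma_j(x)=\frac{m_j}{\e^2}\,w_j^+\Big(\frac{x-\delta z_j}\e\Big),\qquad\sigma=\sum_j\sigma_j,\qquad\alpha=\lambda_1+\int e_1\sigma,\qquad\beta=\alpha+\e^{-2}.
\]
We consider only data with $\alpha\le\lambda_1+\eta$. The function $u=\int G_\alpha(\cdot,x')\sigma(x')dx'$ equals $\Gamma*\sigma_j+E_j$, where
\[
E_j=-e_1+\sum_{l\ne j}\Gamma*\sigma_l+\int H_\alpha(\cdot,x')\sigma(x')\,dx' .
\]
In $B_j$ we have
\begin{equation}\label{E0}
E_j=-e_1(0)+O\big(\delta^2+|\log\delta|\max_lm_l\big).
\end{equation}
If $m_l/m_0=1+O(\delta^{3/2})$ for all $l$, then \eqref{jet} also gives, in $B_j$,
\begin{equation}\label{E1}
\nabla E_j=\lambda_1e_1(0)\,\delta\,\big[(\nabla W_p(z)+\delta P(z))_j+O(\delta^{3/2})\big].
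\end{equation}
Consider the system
\begin{gather}
T(w_j,\kappa_j,\theta_j)=(r_j,1,0),\qquad r_j(y)=\frac{E_j(\delta z_j+\e y)-E_j(\delta z_j)}{m_j},\label{S1}\\
m_j\Big(\frac{|\log\e|}{2\pi}-\kappa_j\Big)=-E_j(\delta z_j),\label{S2}\\
\int\sigma_j\nabla E_j=0.\label{S3}
\end{gather}
Equations \eqref{S1} and \eqref{S2} say that $u(\delta z_j+\e y)=m_j(w_j(y)-\theta_j\cdot y)$ in $B$. Differentiate the first component of \eqref{S1} and integrate against $w_j^+$. We have $\int w_j^+\nabla w_j=0$, and $\int w_j^+(\nabla\Gamma*w_j^+)=0$ by antisymmetry. Hence $\theta_j=-\int w_j^+\nabla r_j$, and \eqref{S3} is equivalent to $\theta_j=0$.

\emph{Step 4: an open and closed subset of $\E$.} Fix a small $\delta_0>0$, independent of $\Omega$. For $(\alpha,\beta,u)\in\E$ with $\beta-\alpha>1$, put $\e=(\beta-\alpha)^{-1/2}$. Let $\M$ be the set of such points with $\delta\le\delta_0$ and $\alpha\le\lambda_1+\eta$ for which there is $z\in\mathcal K$ with the following properties: $u\le0$ outside the discs $B_j$, and $u(\delta z_j+\e y)=m_jw_j(y)$ for some $m_j>0$ and profiles $w_j$. By unique continuation, $m_j$ cannot vanish in a limit. So $\M$ is closed in $\E$.

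Take a point of $\M$. Then $-\Delta u-\alpha u=\sigma$, and we rescale $u$ so that $\int e_1\sigma=\alpha-\lambda_1$. Now \eqref{S1}--\eqref{S3} hold with $\theta_j=0$ and suitable $\kappa_j$. Evaluating \eqref{S1} at $y=0$ gives $\kappa_j=\kappa_0+O(\eta)$. From \eqref{S2} and \eqref{E0} we get first $\max m_l=O(\delta^2)$, and then
\begin{equation}\label{mass}
m_j/m_0=1+O(\delta^2|\log\delta|),\qquad\alpha-\lambda_1=km_0e_1(0)(1+O(\delta)).
\end{equation}
By \eqref{E1}, $r_j=O(\e/\delta)$ in $C^1$. By Step 2 and \eqref{S1}, also $w_j-U=O(\e/\delta)$ in $C^1$. Finally, \eqref{S3} and \eqref{E1} give
\begin{equation}\label{near}
(\delta,z)=(\hat\delta(\xi),\hat z(\xi))+O(\delta^{3/2}).
\end{equation}
In particular $\hat\delta(\xi)\ge\delta/2>0$, so $\xi\in(\xi^-,\xi^+)$.

If $\Omega$ is close enough to $\Omega^*$, it follows from Step 1 that $\delta<\delta_0$ and that $z$ is interior to $\mathcal K$. We also have $\alpha<\lambda_1+\eta$ and $\|w_j-U\|_\infty<\eta$. Moreover $u<0$ outside the discs, with nonzero normal derivative on $\partial\Omega$. Hence every nearby point of $\E$ belongs to $\M$, with the barycentres of the $k$ pieces of its positive part as centres. So $\M$ is open.

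Each eigenfunction in $\M$ has exactly $k\ge2$ positive nodal domains. By the nodal domain theorem of \cite{dFG}, it does not lie over the first curve. Since also $\beta>\alpha$, every component of $\E$ that meets $\M$ satisfies (a). Property (c) follows from \eqref{mass}, because $|\log\e|\sim\frac12\log\beta$.

\emph{Step 5: existence.} Fix $\xi\in(\xi^-,\xi^+)$. As unknowns take $r_j\in C(\overline B)$, $m_j/m_0$ and $(\delta,z)$, in the convex set
\[
\|r_j\|_\infty\le\hat\delta(\xi),\qquad|m_j/m_0-1|\le\hat\delta(\xi)^{3/2},\qquad|(\delta,z)-(\hat\delta(\xi),\hat z(\xi))|\le\hat\delta(\xi)/2 .
\]
They determine $(w_j,\kappa_j,\theta_j)=T^{-1}(r_j,1,0)$, and hence the $E_j$. By \eqref{E1}, equation \eqref{S3} takes the form $\nabla W_p(z)+\delta P(z)=\mathcal R$, where $\mathcal R=O(\delta^{3/2})$ depends continuously on the unknowns.

Define new values of $r_j$ by the second formula in \eqref{S1}, of $m_j/m_0$ by \eqref{S2}, and of $(\delta,z)$ as $\Theta^{-1}(\mathcal R,\xi)$. The new values satisfy $\|r_j\|_{C^1}=O(\e/\delta)$, $m_j/m_0=1+O(\delta^2|\log\delta|)$ and \eqref{near}. Since $\hat\delta$ is small, this is a compact continuous map of the convex set into itself. An affine rescaling makes the set independent of $\xi$.

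By the Leray--Schauder continuation theorem \cite{LS}, the fixed points contain a continuum lying over any given compact subinterval of $(\xi^-,\xi^+)$. Each such continuum contains one over every smaller interval. By compactness, there is a connected set of fixed points lying over the whole open interval.

At a fixed point $\theta_j=0$. So $\sigma=\e^{-2}u^+$ in each $B_j$, and $u<0$ on $\partial B_j$. Outside a small fixed disc $D_0$ centred at $0$ we have $u+e_1=O(\delta^2)$ in $C^1$, so $u<0$ there. The maximum principle for $\Delta+\alpha$ holds in $D_0$, and it gives $u<0$ in $D_0\setminus\bigcup B_j$. Thus $u$ solves \eqref{F}.

After normalization we obtain a connected subset of $\M$, on which $\beta\to+\infty$ and $z\to z^\pm$ as $\xi\to\xi^\pm$. Let $\mathcal C_k$ be the component of $\E$ containing it. By \eqref{near} there are no other limit configurations, which proves (d). The closed subsets of $\M$ on which $\beta$ is bounded are compact, which completes the proof of (b).
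\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Let $\mathcal G_n$ be the interior of the set of domains in which $e_1$ has a unique maximum point and $\E$ has a component satisfying (a)--(d) with some $k\ge n$. It suffices to show that each $\mathcal G_n$ is dense.

Domains with analytic boundary are dense in $\mathcal D$. For such a domain, $e_1$ extends across the boundary as a solution of $\Delta\phi+\lambda_1\phi=0$, with nonzero gradient on $\partial\Omega$. If $\phi$ is a small entire solution of this equation, then $e_1+\phi$ has a nodal domain close to $\Omega$ in $\mathcal D$, and it is a first eigenfunction of that domain.

Use polar coordinates $(r,\vartheta)$ centred at a maximum point of $e_1$. Adding a small positive multiple of $J_0(\sqrt{\lambda_1}\,r)$ makes this maximum unique and nondegenerate. Choose axes that diagonalize the Hessian. Adding much smaller multiples of
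\[
J_2(\sqrt{\lambda_1}\,r)\cos2\vartheta,\qquad J_3(\sqrt{\lambda_1}\,r)\cos3\vartheta,\qquad J_3(\sqrt{\lambda_1}\,r)\sin3\vartheta,
\]
we can move the pair $(p,c)$ of \eqref{jet} through an open set.

By Proposition \ref{Q2}, we reach in this way a domain $\Omega^*$ satisfying the assumptions of Proposition \ref{Q3} with $k\ge n$. A further small change of $p$ in the appropriate direction gives a domain of $\mathcal G_n$, since the conditions on $\Omega$ in Proposition \ref{Q3} are open.
\end{proof}

\section{Final remarks}

\begin{rem}
Both theorems concern the set $\E$ of eigenfunctions. The projection of a detached component to the $(\alpha,\beta)$ plane meets neither the diagonal nor the first curve. It may cross other curves of $\Sigma$, at points where the eigenfunctions are different. We do not claim that it is a connected component of $\Sigma$.
\end{rem}

\begin{rem}
Theorem \ref{TA} applies to the eigenfunctions $u_{k,\beta}$ of \cite{MPim} themselves. The components of Theorem \ref{TB} have the same concentration point, the same limit profile and the same rate \eqref{rate}, but we do not claim that they contain those particular eigenfunctions. We have not determined the origin of the $u_{k,\beta}$ in a generic domain.
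\end{rem}

\begin{rem}
The proof of Proposition \ref{Q2} rests on the maps $p\mapsto p^2$ and $p\mapsto1-(1-p)^2$, which are familiar from channel polarization \cite{Ar}. Here they arise from the explicit form of a row of logarithmic charges, and this is why Theorem \ref{TB} is restricted to $N=2$. Its extension to $N\ge3$ remains open.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{A} S. Ahmed, M. Bruschi, F. Calogero, M.A. Olshanetsky, A.M. Perelomov, Properties of the zeros of the classical polynomials and of the Bessel functions, Nuovo Cimento B 49 (1979), 173--199.

\bibitem{Ar} E. Ar{\i}kan, Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels, IEEE Trans. Inform. Theory 55 (2009), 3051--3073.

\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

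\bibitem{BC} H. Brezis, X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{CPY} D. Cao, S. Peng, S. Yan, Multiplicity of solutions for the plasma problem in two dimensions, Adv. Math. 225 (2010), 2741--2785.

\bibitem{D77} E.N. Dancer, On the Dirichlet problem for weakly non-linear elliptic partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 76 (1977), 283--300.

\bibitem{D02} E.N. Dancer, Some results for jumping nonlinearities, Topol. Methods Nonlinear Anal. 19 (2002), 221--235.

\bibitem{dFG} D.G. de Figueiredo, J.-P. Gossez, On the first curve of the \Fu\ spectrum of an elliptic operator, Differential Integral Equations 7 (1994), 1285--1302.

\bibitem{DE} P. Duclos, P. Exner, Curvature-induced bound states in quantum waveguides in two and three dimensions, Rev. Math. Phys. 7 (1995), 73--102.

\bibitem{F} S. \Fu, Boundary value problems with jumping nonlinearities, \v{C}asopis P\v{e}st. Mat. 101 (1976), 69--87.

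\bibitem{HR} J. Hor\'ak, W. Reichel, Analytical and numerical results for the \Fu\ spectrum of the Laplacian, J. Comput. Appl. Math. 161 (2003), 313--338.

\bibitem{LS} J. Leray, J. Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{MR} E. Massa, B. Ruf, On the \Fu\ spectrum of the Laplacian on a torus, J. Funct. Anal. 256 (2009), 1432--1452.

\bibitem{MPc} R. Molle, D. Passaseo, New properties of the \Fu\ spectrum, C. R. Math. Acad. Sci. Paris 351 (2013), 681--685.

\bibitem{MPim} R. Molle, D. Passaseo, Infinitely many new curves of the \Fu\ spectrum, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1145--1171.

\bibitem{MP} R. Molle, D. Passaseo, Variational properties of the first curve of the \Fu\ spectrum for elliptic operators, Calc. Var. Partial Differential Equations 54 (2015); arXiv:2205.01496.

\bibitem{Sc} M. Schechter, The \Fu\ spectrum, Indiana Univ. Math. J. 43 (1994), 1139--1157.

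\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}

\end{document}
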